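# The grounded Martin's axiom without iterated forcing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Habič proved that the grounded Martin's axiom is consistent with the failure of Martin's axiom and with a regular or singular continuum. We give a short proof of his theorem under the same hypotheses. The forcing is a suborder of a finite-support product, chosen by Zorn's lemma. One density argument gives both the grounded axiom and the failure of Martin's axiom.

## 1. Introduction

The *grounded Martin's axiom*, grMA, asserts that the universe is a ccc forcing extension of a model $W$ with the following property. If a poset $Q\in W$ is ccc in the universe, then for any family of fewer than $\mathfrak c$ dense subsets of $Q$ there is a filter on $Q$ meeting them all. The dense sets need not lie in $W$.

Habič introduced this axiom and proved the following theorem.

**Theorem** (Habič [3, Theorem 6]). *Let $\kappa>\omega_1$ be a cardinal of uncountable cofinality with $2^{<\kappa}=\kappa$. Then there is a ccc forcing extension $V[G]$ satisfying $\mathrm{grMA}+\neg\mathrm{MA}+\mathfrak c=\kappa$, where grMA is witnessed by $W=V$.*

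### The previous proof

The only earlier proof I know is the one in [3], which also appears in Habič's thesis [4]. It runs the Solovay–Tennenbaum iteration [8] with ground-model posets only, using each poset if it is still ccc when its turn comes.

Its main step is a factorization lemma [3, Lemmas 4 and 5]: if the first iterand of such an iteration is forced to remain ccc, it splits off as a direct factor. This is proved by constructing a second iteration and a coherent system of dense embeddings by transfinite induction. The lemma is then used twice. Applied to tails of the iteration in intermediate models, it handles singular $\kappa$. Combined with Roitman's theorem that adding a Cohen real destroys $\mathrm{MA}_{\aleph_1}$ [7], it refutes MA. A separate lemma [3, Lemma 2] reduces grMA to small posets.

### What is new

We prove the theorem with a different forcing. Take a finite-support product of small posets, and attach to each coordinate $\alpha$ a single condition $s_\alpha$, its *prerequisite*. A condition may use coordinate $\alpha$ only if it extends $s_\alpha$. Then keep a maximal set of coordinates on which this forcing is ccc.

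Compatibility in this forcing is coordinatewise, and a short density argument based on that fact replaces the factorization. The proof uses no iteration, intermediate models or dense embeddings, and it does not need Roitman's theorem. It treats regular and singular $\kappa$ together, and likewise small and large posets.

Some ingredients are familiar. The idea of using a coordinate not mentioned by the names for the dense sets comes from Habič's proof. Prerequisites can be seen as an elementary form of Shelah's "restricted memory" (see [2]), although none of that theory is used. The $\Delta$-system and Luzin-set arguments adapt the classical ones for products and for Cohen reals.

### Background facts

Posets are nonempty, $p\le q$ means that $p$ is stronger, and $P{\restriction}s=\{p\in P:p\le s\}$. Besides basic forcing, Zorn's lemma, the $\Delta$-system lemma and the Löwenheim–Skolem theorem, we use three textbook facts (see [5]).

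**(F1)** A ccc forcing of size at most $\kappa$ preserves cardinals and forces $\mathfrak c\le(\kappa^{\aleph_0})^V$.

**(F2)** MA implies that every subset of $2^\omega$ of size less than $\mathfrak c$ is meagre [6].

**(F3)** If $P$ is ccc and $s\in P$ forces that $\check Q$ is ccc, then $(P{\restriction}s)\times Q$ is ccc.

For completeness, here is the proof of (F3). Suppose that $(p_\xi,q_\xi)$, $\xi<\omega_1$, is an antichain in this product. The $q_\xi$ with $p_\xi$ in the generic filter are pairwise incompatible, so $s$ forces that $\{\xi:p_\xi\in\dot G\}$ is bounded in $\omega_1$. Since $P$ is ccc, $s$ forces this set to be contained in one fixed $\beta<\omega_1$. But $p_\beta\le s$ forces that it contains $\beta$.

## 2. The forcing

Since $2^{<\kappa}=\kappa$, there are at most $\kappa$ isomorphism types of posets of size less than $\kappa$. Choose a representative of each, with Cohen forcing $2^{<\omega}$ among them. List the representatives as $\langle Q_\alpha:\alpha<\kappa\rangle$, each occurring $\kappa$ times.

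Let $\Pi$ be their finite-support product. Its elements are the functions $p$ with finite domain contained in $\kappa$ and with $p(\alpha)\in Q_\alpha$. We have $p\le q$ if $\operatorname{dom}p\supseteq\operatorname{dom}q$ and $p(\alpha)\le q(\alpha)$ for all $\alpha\in\operatorname{dom}q$.

As $|\Pi|=\kappa$, we can choose $s_\alpha\in\Pi$ for $\alpha<\kappa$ so that the following holds.

**(∗)** For each $s\in\Pi$ and each poset $R$ of size less than $\kappa$, there are $\kappa$ many $\alpha$ with $s_\alpha=s$ and $Q_\alpha\cong R$.

For $J\subseteq\kappa$, define the suborder
$$P_J=\{p\in\Pi:\ \operatorname{dom}p\subseteq J\text{ and }p\le s_\alpha\text{ for every }\alpha\in\operatorname{dom}p\}.$$
If $p,q\in P_J$, then any common extension in $\Pi$ with domain $\operatorname{dom}p\cup\operatorname{dom}q$ again lies in $P_J$. This gives:

**(†)** Strengthening the values of a condition keeps it in $P_J$. Two conditions are compatible in $P_J$ if and only if their values are compatible at every common coordinate.

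**Lemma 1.** *There is $J\subseteq\kappa$ such that $P_J$ is ccc and $J$ contains every $\alpha$ for which $s_\alpha\in P_J$ and $s_\alpha\Vdash_{P_J}$ "$\check Q_\alpha$ is ccc".*

*Proof.* Call $I\subseteq\kappa$ *good* if $P_I$ is ccc and $\operatorname{dom}s_\alpha\subseteq I$ for all $\alpha\in I$. The empty set is good. Note that if $I$ is good and $p\in P_\kappa$, then $p{\restriction}I\in P_I$.

The union $U$ of a nonempty chain of good sets is good. Only the ccc needs checking, so let $p_\xi\in P_U$ for $\xi<\omega_1$. We may assume that their domains form a $\Delta$-system. The root is finite, so it is contained in some member $I$ of the chain. As $P_I$ is ccc, there are $\xi\ne\eta$ with $p_\xi{\restriction}I$ and $p_\eta{\restriction}I$ compatible. By (†), $p_\xi$ and $p_\eta$ are compatible.

By Zorn's lemma there is a maximal good set $J$. Suppose that $s_\alpha\in P_J$ forces $\check Q_\alpha$ to be ccc, but $\alpha\notin J$. The map $p\mapsto(p{\restriction}J,\,p(\alpha))$ is an isomorphism
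$$P_{J\cup\{\alpha\}}\setminus P_J\ \cong\ (P_J{\restriction}s_\alpha)\times Q_\alpha,$$
and the right side is ccc by (F3). So $P_{J\cup\{\alpha\}}$ is the union of two ccc suborders, and hence is ccc. Since $\operatorname{dom}s_\alpha\subseteq J$, the set $J\cup\{\alpha\}$ is good, contradicting maximality. ∎

Fix such a $J$, put $P=P_J$, and let $G\subseteq P$ be generic over $V$. For $\alpha\in J$ let
$$G_\alpha=\{p(\alpha):p\in G,\ \alpha\in\operatorname{dom}p\}.$$
Since $G$ is a filter, $G_\alpha$ is a downward directed subset of $Q_\alpha$.

Below, a *name for a dense subset* of a poset $Q\in V$ means a $P$-name that every condition forces to be a dense subset of $\check Q$. Every dense subset of $Q$ in $V[G]$ has such a name. As usual, $\theta$ denotes a sufficiently large regular cardinal.

**Lemma 2.** *In $V$, let $\dot D$ be a name for a dense subset of a poset $Q$, and let $P,Q,\dot D\in M\prec H_\theta$. Let $\alpha\in J\setminus M$, and let $\pi\colon Q_\alpha\to Q\cap M$ be an isomorphism in $V$. If $s_\alpha\in G$, then $\pi[G_\alpha]$ meets $\dot D^G$.*

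*Proof.* We show in $V$ that the conditions forcing the conclusion are dense below $s_\alpha$. Let $p\le s_\alpha$ in $P$. We may assume that $\alpha\in\operatorname{dom}p$: as $p\le s_\alpha$, this coordinate can be added with any value. Put $q=\pi(p(\alpha))\in M$.

The set
$$E=\{a\in P:\ \text{there is }q'\le q\text{ such that }a\Vdash\check q'\in\dot D\}$$
is dense in $P$ and belongs to $M$. So there is a maximal antichain $A\in M$ of $P$ with $A\subseteq E$. Since $A$ is countable, $A\subseteq M$. Choose $a\in A$ compatible with $p$. By elementarity there is $q'\in Q\cap M$ with $q'\le q$ and $a\Vdash\check q'\in\dot D$.

Obtain $p'\le p$ by strengthening the value at $\alpha$ to $\pi^{-1}(q')$. The finite set $\operatorname{dom}a$ is contained in $M$, so it does not contain $\alpha$. By (†), $p'$ lies in $P$ and is still compatible with $a$. Any common extension of $p'$ and $a$ forces $\check q'\in\pi[\dot G_\alpha]\cap\dot D$. ∎

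## 3. Proof of the theorem

The forcing $P$ is ccc, so cardinals are preserved.

**The axiom grMA holds over $V$.** Let $Q\in V$ be a poset, of any size, that is ccc in $V[G]$, and choose $s\in G$ forcing this. Let $\langle D_\xi:\xi<\lambda\rangle\in V[G]$ be dense subsets of $Q$, where $\omega\le\lambda<\kappa$.

In $V$, take a sequence of names $\dot D_\xi$ for these dense subsets. Take $M\prec H_\theta$ of size less than $\kappa$ containing $P$, $Q$ and every $\dot D_\xi$ as elements. By elementarity, elements of $Q\cap M$ that are compatible in $Q$ are compatible in $Q\cap M$. Hence $s$ also forces that $Q\cap M$ is ccc.

By (∗), there is $\alpha\notin M$ with $s_\alpha=s$ and an isomorphism $\pi\colon Q_\alpha\to Q\cap M$ in $V$. By Lemma 1, $\alpha\in J$. By Lemma 2, the directed set $\pi[G_\alpha]$ meets every $D_\xi$. Its upward closure in $Q$ is a filter meeting every $D_\xi$. This proves grMA once we know that $\mathfrak c=\kappa$.

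**The continuum is $\kappa$ and MA fails.** In $V$ we have $\kappa^{\aleph_0}=\kappa$, because countable subsets of $\kappa$ are bounded and $2^{<\kappa}=\kappa$. So $\mathfrak c\le\kappa$ in $V[G]$ by (F1).

Let $S=\{\alpha:s_\alpha=\emptyset\text{ and }Q_\alpha=2^{<\omega}\}$. Then $|S|=\kappa$ by (∗). Also $S\subseteq J$ by Lemma 1, as countable posets are ccc in every extension. For $\alpha\in S$, genericity gives a real $x_\alpha=\bigcup G_\alpha\in2^\omega$.

Let $N\subseteq2^\omega$ be nowhere dense in $V[G]$. Then
$$D=\{t\in2^{<\omega}:\text{no element of }N\text{ extends }t\}$$
is dense in $2^{<\omega}$. In $V$, take a countable $M\prec H_\theta$ containing $P$ and a name for this dense subset. The poset $2^{<\omega}$ is both an element and a subset of $M$. So Lemma 2, with $\pi$ the identity, gives $x_\alpha\notin N$ for all $\alpha\in S\setminus M$.

It follows that every meagre set in $V[G]$ contains $x_\alpha$ for only countably many $\alpha\in S$. Applied to singletons, this shows that $X=\{x_\alpha:\alpha\in S\}$ has size $\kappa$, so $\mathfrak c=\kappa$. It also shows that any subset of $X$ of size $\aleph_1$ is nonmeagre. Since $\aleph_1<\mathfrak c$, MA fails by (F2). ∎

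## 4. Remarks

1. **The role of the prerequisites.** For an ordinary maximal ccc subproduct, the argument of Lemma 1 captures only the posets that *every* condition forces to be ccc. The axiom concerns all posets that *some* condition $s\in G$ forces to be ccc. Prerequisites let us add such a poset below $s$ alone, while keeping compatibility coordinatewise.

2. **A by-product.** The set $X$ is a Luzin set of size $\mathfrak c$, so $\operatorname{non}(\mathcal M)=\aleph_1$ in $V[G]$. The splitting number and all cardinals on the left side of Cichoń's diagram are at most $\operatorname{non}(\mathcal M)$ (see [1]). They therefore equal $\aleph_1$ in this model of $\mathrm{grMA}+\neg\mathrm{CH}$, which also proves [3, Theorem 12].
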